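# Gambling in contests with a deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the contest of Seel and Strack each of $n$ players stops a privately observed Brownian motion $X$ with drift, absorbed at zero, and the highest stopped value wins. We determine the symmetric equilibrium when all players must stop by a deadline $T$. For every $n$, every drift and every $T$ there is exactly one symmetric equilibrium law, and for $n=2$ there is no other Nash equilibrium. Unless the infinite-horizon equilibrium law can be embedded by time $T$, the equilibrium stopping time is unique as well. It equals $\inf\{t \mid X_t\ge b(t)\text{ or }X_t\le c(t)\}\wedge T$, where $b$ is continuous and strictly decreasing, $c$ is continuous and strictly increasing, $c(0)=0$ and $c(T)<b(T)$. The proof compares the value function with the law of the stopped process off Root's barrier. We also show that a binding deadline strictly shortens the expected duration of play. Existence extends to all ordered prizes, uniqueness to convex prizes, and the description by two boundaries to any number of equal prizes.

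## 1. Introduction

A basic model of risk taking under relative performance pay is the contest of Seel and Strack [19]. Each of $n$ players watches a private Brownian motion with drift, absorbed at zero, and decides when to stop it. The highest stopped value wins. When there is no time limit, Skorokhod embedding reduces the choice of a stopping time to the choice of a law under one linear constraint, and the equilibrium law can be written down. Reductions of this kind also underlie the extensions to general diffusions [7], random initial laws [8], unequal loss constraints [18], running costs [20] and several prizes [13].

The reduction is lost when the contest has a deadline $T$, because the laws that can be embedded by time $T$ are no longer described by one linear constraint. Ankirchner and Strack [3] and Ankirchner, Hobson and Strack [1] found separate necessary and sufficient conditions for embedding in bounded time, and the contest is one of the applications named in [1]. Their results imply that the infinite-horizon law remains an equilibrium if the deadline is distant enough. To our knowledge, the contest with a deadline that binds has remained unsolved. Related games have been studied with other strategy sets, namely controlled volatility in a large population [2], flexibly chosen martingales [17], and laws chosen at a cost [21].

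In this paper we treat every deadline and every drift, including the large positive drifts that the infinite-horizon theory excludes. A symmetric equilibrium always exists (Theorem 1) and is unique (Theorem 7). Our main result (Theorem 3) describes it when the deadline binds. Each player continues between two continuous monotone functions of time, and this is the only best reply. The players are therefore no longer indifferent between many stopping rules, as they are without a deadline. Nobody goes bankrupt, and each player is still in play at the deadline with positive probability. The stopped value is less dispersed, in natural scale, than it is without a deadline (Corollary 9).

The embedding theorem of Root [15] and Rost [16] realises an equilibrium as the hitting time of a barrier. In principle the sections of the continuation region could have infinitely many components, and the main difficulty is to exclude this. We do so by comparing two functions that agree on the barrier. One is the value function, which evolves backwards in time. The other is the reward a player would receive if the contest ended at once, which evolves forwards.

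Several of the tools are familiar. We use the log-concavity of Gaussian measures [5] and the variation diminishing property of the Gaussian kernel [11]. The square-root bound in Proposition 6 is of a kind known from the supercooled Stefan problem [6]. The first part of the uniqueness proof is a form of the monotonicity argument of Lasry and Lions [12].

## 2. Existence

In this section we describe the contest and show that it has a symmetric equilibrium in pure strategies.

Let $X_t=x_0+\gamma t+B_t$ be absorbed at zero, where $x_0>0$, $\gamma\in\mathbb R$ and $B$ is a standard Brownian motion. Each of $n\ge2$ players observes only an independent copy of $X$ and stops it at a possibly randomised stopping time $\sigma\le T$. We always take $\sigma$ to be no later than absorption. The set $\mathcal M_T$ of laws of $X_\sigma$ is convex, and it is weakly compact by the compactness of randomised stopping times [4].

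The $k$th highest stopped value earns the prize $\pi_k$, where $1=\pi_1\ge\dots\ge\pi_n=0$. Ties are broken uniformly at random. Set
$$
g(u)=\sum_{k=1}^n\pi_k\binom{n-1}{k-1}u^{n-k}(1-u)^{k-1},\qquad \bar g=\int_0^1g(u)\,du=\frac1n\sum_{k=1}^n\pi_k. \tag{2.1}
$$
Then $g(0)=0$, $g(1)=1$ and $g'>0$ on $(0,1)$. The winner-take-all contest of [19] has $g(u)=u^{n-1}$. We call $\mu\in\mathcal M_T$ a *symmetric equilibrium* if it is a Nash equilibrium for all players to use $\mu$, and we write $F$ for its distribution function.

We need the following theorem of Root and Rost (see [16], or [9, Theorem 3.6] applied to $X$ killed at zero). If $\mu\in\mathcal M_T$ and $\mu(\{0\})=0$, then there is a lower semicontinuous $r:[0,\infty)\to[0,\infty]$ with $r(0)=0$ such that
$$
\tau=\inf\{t\ge0\mid t\ge r(X_t)\} \tag{2.2}
$$
embeds $\mu$ and, for every $t$, minimises $\mathsf E(\sigma-t)^+$ among all embeddings $\sigma$ of $\mu$. In particular $\tau\le T$. (The barrier may be taken closed, since the oscillation of Brownian paths makes every point of its closure regular for it.)

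**Theorem 1 (Existence).** *For all prizes, all $\gamma\in\mathbb R$ and all $T>0$ there is a symmetric equilibrium. Every symmetric equilibrium is atomless and is embedded by a stopping time $\tau\le T$ of the form (2.2).*

**Proof.** 1. *A criterion.* A player who stops at $x$ against opponents using $\mu$ expects at least $g(F(x-))$, and exactly $g(F(x))$ if $F$ is continuous. If all players use $\mu$, each expects $\bar g$. Hence every symmetric equilibrium satisfies
$$
\int g(F(x-))\,\nu(dx)\le\bar g\qquad\text{for all }\nu\in\mathcal M_T, \tag{2.3}
$$
and every atomless $\mu\in\mathcal M_T$ satisfying (2.3) is a symmetric equilibrium.

2. *Atoms.* Let $\mu\in\mathcal M_T$ satisfy (2.3) and be embedded by $\sigma\le T$. For small $\varepsilon>0$ define $\sigma_\varepsilon$ as follows. If $X$ reaches $\varepsilon$ by time $\sigma$, stop there. If it does not and $X_\sigma$ is an atom of $\mu$, continue after $\sigma$ until $X-X_\sigma$ leaves $(-\varepsilon,\varepsilon^2)$ or time $T$ is reached. In the remaining case stop at $\sigma$.

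Since $X_T$ has no atom in $(0,\infty)$, we have $\sigma<T$ almost surely when $X_\sigma$ is a positive atom. It follows that $\mathsf P(F(X_{\sigma_\varepsilon}-)\ge F(X_\sigma))\to1$ as $\varepsilon\downarrow0$. Thus (2.3) gives $\int g(F)\,d\mu\le\bar g$. The left side exceeds $\bar g$ if $\mu$ has an atom, so $\mu$ is atomless.

3. *Fixed point and passage to the limit.* Let $\nu^\varepsilon$ be the convolution of $\nu$ with the uniform law on $[0,\varepsilon]$, and set $J_\varepsilon(\nu,\mu)=\int g(F_{\mu^\varepsilon})\,d\nu^\varepsilon$. This function is jointly continuous and affine in $\nu$, and $J_\varepsilon(\mu,\mu)=\bar g$. The Kakutani–Fan–Glicksberg theorem [10], applied to the best reply correspondence, gives $\mu_\varepsilon\in\mathcal M_T$ with $J_\varepsilon(\nu,\mu_\varepsilon)\le\bar g$ for all $\nu\in\mathcal M_T$.

Along a sequence $\varepsilon\downarrow0$, both $\mu_\varepsilon$ and $\mu_\varepsilon^\varepsilon$ converge weakly to some $\mu\in\mathcal M_T$. We have $J_\varepsilon(\nu,\mu_\varepsilon)\ge\int g(F_{\mu_\varepsilon^\varepsilon})\,d\nu$ and $\liminf F_{\mu_\varepsilon^\varepsilon}(x)\ge F(x-)$, so Fatou's lemma yields (2.3). Parts 1 and 2 and the theorem of Root and Rost complete the proof. $\square$

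Let $S(x)=\int_0^xe^{-2\gamma y}dy$ be the scale function and $Lf=\frac12f''+\gamma f'$ the generator. We call $f$ *$S$-convex* if it is a convex function of $S$, which means that $Lf\ge0$ as a distribution. We define $S$-concavity in the same way.

**Remark 2.** If $S(x_0)<\bar gS(\infty)$, define a law $\mu_\infty$ by
$$
g(F_\infty(x))=\frac{\bar g\,S(x)}{S(x_0)}\wedge1. \tag{2.4}
$$
This is the equilibrium without a deadline [19, 13]. Set $T_*=\inf\{T\mid\mu_\infty\in\mathcal M_T\}$. This number is finite by the method of [1, 3]. Indeed, let $W$ be a standard Brownian motion and $N$ the normal distribution function. The martingale with terminal value $S(x_0)g(N(W_1))/\bar g$ has bounded quadratic variation and stays in a compact subset of $[0,S(\infty))$. Changing its clock to that of $S(X)$ gives a bounded embedding of $\mu_\infty$.

By compactness the infimum is attained, so $T_*>0$. For $T\ge T_*$ the law $\mu_\infty$ satisfies (2.3), because $S(X)$ is a martingale. If $S(x_0)\ge\bar gS(\infty)$ we set $T_*=\infty$, and the condition $\mu\ne\mu_\infty$ below is void. We say that the deadline *binds* if $T<T_*$.

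## 3. Boundaries

In this section we describe the equilibrium when the deadline binds. With $A=g''/g'$, we assume that
$$
uA(u)\ \text{ and }\ (1-u)A(u)\ \text{ are nonincreasing on }(0,1). \tag{3.1}
$$
If the best $k$ players receive equal prizes and the others nothing, then $g'(u)$ is a multiple of $u^{n-k-1}(1-u)^{k-1}$ and (3.1) holds. This includes the winner-take-all contest. Condition (3.1) also holds for equally spaced prizes, where $g(u)=u$.

**Theorem 3 (Two boundaries).** *Assume (3.1), and let $\mu\ne\mu_\infty$ be a symmetric equilibrium. (Every symmetric equilibrium differs from $\mu_\infty$ if $T<T_*$.) Then there are a continuous strictly decreasing function $b$ and a continuous strictly increasing function $c$ on $[0,T]$, with $0=c(0)<x_0<b(0)<\infty$ and $c(T)<b(T)$, such that the following hold.*

(I) *The law $\mu$ is embedded by*
$$
\tau_{b,c}=\inf\{t\in[0,T]\mid X_t\ge b(t)\text{ or }X_t\le c(t)\}\wedge T. \tag{3.2}
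$$
*Its support is $[0,b(0)]$, and $\mathsf P(\tau_{b,c}=T)>0$.*

(II) *The function $g(F)$ is strictly $S$-concave on $[0,c(T)]$ and on $[b(T),b(0)]$, and strictly $S$-convex on $[c(T),b(T)]$.*

(III) *Every best reply to $\mu$ equals $\tau_{b,c}$ almost surely.*

The proof uses three propositions. Throughout, $\mu$ is a symmetric equilibrium, $G=g(F)$, and $\tau$ and $r$ are as in Theorem 1. Since $\mu$ is atomless, $r(x_0)>0$. Let $(\alpha,\beta)$ be the component of $\{r>0\}$ containing $x_0$. We may set $r=0$ outside it. Write
$$
O_t=\{x\mid r(x)>t\},\qquad O=\{(t,x)\mid 0<t<r(x)\}.
$$
These sets are open. A player facing $\mu$ has the value function
$$
V(t,x)=\sup_{\sigma\le T-t}\mathsf E_xG(X_\sigma). \tag{3.3}
$$
Since $G$ is bounded and uniformly continuous, standard optimal stopping theory [14] shows that $V$ is continuous, that it satisfies the dynamic programming principle, and that $V(t,X_t)$ is a supermartingale. Moreover $V$ is nonincreasing in $t$ and nondecreasing in $x$, and $V(0,x_0)=\bar g$.

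**Proposition 4 (The value function).** *We have $r\le T$, $\alpha=0$, $\beta<\infty$ and $\operatorname{supp}\mu=[0,\beta]$. The function $V$ is smooth on $O$, and*
$$
LV=-V_t\ge0\ \text{ on }O,\qquad V(t,x)=G(x)\ \text{ if }t\ge r(x). \tag{3.4}
$$
*For each $t\in(0,T)$ there is a constant $C_t$ such that, as distributions on $(0,\infty)$,*
$$
LV(t,\cdot)\le C_t1_{O_t}. \tag{3.5}
$$

**Proof.** 1. *Accessibility.* Let $0<t<r(x)$. By lower semicontinuity, $r$ is bounded away from zero between $x_0$ and $x$. Take a path that moves from $x_0$ to $x$ quickly and then rests at $x$ until time $t$. Its graph is a compact subset of the relatively open set $\{(v,y)\mid 0\le v<r(y)\}$. Hence, with positive probability, $\tau>t$ and $X_t$ is as close to $x$ as we wish. This gives $r\le T$.

Now take $t$ just below $r(x)$. With positive probability the process then stays near $x$ and visits $x$ just after time $r(x)$. So $(r(x),x)$ lies in the support of $(\tau,X_\tau)$ for each $x\in(\alpha,\beta)$. The same argument applies to $(0,\alpha)$.

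2. *The equation.* We have $\bar g=\mathsf EG(X_\tau)\le\mathsf EV(\tau,X_\tau)\le\bar g$. Therefore $V=G$ on the support of $(\tau,X_\tau)$, and $V(t,X_t)$ is a martingale up to $\tau$. In particular $V(0,\alpha)=G(\alpha)=0$. This forces $\alpha=0$, since otherwise $\mathsf E_\alpha G(X_T)>0$.

The second claim in (3.4) follows for $0<x<\beta$ by monotonicity in $t$, and it is clear for other $x$. By the martingale property, Part 1 and continuity, $V$ has the mean value property on every closed rectangle in $O$. This gives smoothness and the first claim.

3. *Bounded support.* By (3.4) and continuity, $V(0,\cdot)$ is $S$-convex on $(0,\beta)$. Suppose that $\beta=\infty$. Note that $V(0,x_0)=\bar g<1$ and $V(0,\infty)=1$. If $\gamma\le0$, then $S(\infty)=\infty$ and convexity makes $V(0,\cdot)$ unbounded, which is false. If $\gamma>0$, convexity gives
$$
1-G(x)\ge1-V(0,x)\ge(1-\bar g)e^{-2\gamma(x-x_0)}\qquad(x>x_0).
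$$
This is false too, because $\tau\le T$ gives $1-F$ a Gaussian tail bound.

4. *Proof of (3.5).* Set $\Delta_h(t,x)=V(t,x)-V(t+h,x)\ge0$. This vanishes when $t\ge r(x)$. Start $X$ at $x\in O_t$. The process $V(t+v,X_v)$ is a martingale until $(t+v,X_v)$ leaves $O$, while $V(t+h+v,X_v)$ is a supermartingale. Hence, for $0<v\le T-t-h$,
$$
\Delta_h(t,x)\le\mathsf E_x\Delta_h(t+v,X_v)\le(2\pi v)^{-1/2}\int_0^\beta\Delta_h(t+v,y)\,dy .
$$
Let $\ell=(T-t)/3$ and $h\le\ell$. Since $0\le V\le1$, we have $\int_\ell^{2\ell}\Delta_h(t+v,y)\,dv\le h$. Averaging over $v\in[\ell,2\ell]$ gives $\Delta_h(t,\cdot)\le C_th1_{O_t}$. By the supermartingale property,
$$
h^{-1}\big(\mathsf E_xV(t+h,X_h)-V(t+h,x)\big)\le h^{-1}\Delta_h(t,x)\le C_t1_{O_t}(x).
$$
Integrating against a nonnegative test function and letting $h\downarrow0$ proves (3.5). $\square$

We turn to the forward evolution. Set
$$
U(t,x)=\mathsf P(X_{t\wedge\tau}\le x),\qquad p=U_x,\qquad \Phi=g(U).
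$$
Thus $\Phi(t,x)$ is the expected prize at $x$ if the contest were ended at time $t$. We write $\varphi_t$ for the centred normal density with variance $t$.

**Proposition 5 (The stopped law).**

(i) *We have $U(t,x)=F(x)$ if $t\ge r(x)$. For each $t_1>0$ there is a constant $C$ such that*
$$
|U(t,x)-F(x)|\le C\sqrt{T-t}\qquad(t_1\le t\le T,\ x\ge0). \tag{3.6}
$$

(ii) *The function $U$ is smooth on $O$, with $U_t=\frac12U_{xx}-\gamma U_x$. If $r\ge t_0>0$ on an open interval $I$, then $U(t_0,\cdot)$ is smooth on $I$, where it satisfies*
$$
p>0,\qquad(\log p)_{xx}\le-1/t_0. \tag{3.7}
$$
*Under (3.1), $L\Phi(t_0,\cdot)$ has at most one zero in $I$. If there is one, $L\Phi(t_0,\cdot)$ is positive to its left and negative to its right.*

(iii) *If $0<t<t'$ and $x'\in O_{t'}$, then the component of $O_t$ containing $x'$ has a point $x$ with $U(t,x)=U(t',x')$ and $p(t',x')\le\sqrt{t/t'}\,p(t,x)$.*

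**Proof.** 1. *Proof of (i).* If $t\ge r(x)$, the stopped process cannot cross $x$ after time $t$, and $\mu(\{x\})=0$. This gives the first claim. In general the events $\{X_{t\wedge\tau}\le x\}$ and $\{X_\tau\le x\}$ differ only if $X_t>0$ and
$$
|X_t-x|\le\max_{v\le T-t}|\gamma v+B_{t+v}-B_t|.
$$
The right side is independent of $X_t$, whose density on $(0,\infty)$ is at most $(2\pi t_1)^{-1/2}$. This gives (3.6).

2. *Reduction to one interval.* For $t<t_0$ let $I_t$ be the component of $O_t$ containing $I$, and for $t\ge t_0$ let $I_t=I$. These intervals shrink and have right-continuous endpoints. Let $\sigma=\inf\{t\mid X_t\notin I_t\}$. If $\sigma<t_0$, the process stopped at $\tau$ stays on the same side of $I$ after time $\sigma$. Hence
$$
U(t,x)=\mathsf P(X_{t\wedge\sigma}\le x)\qquad(t\le t_0,\ x\in I).
$$
In Parts 2–4 we let $U$ denote the right side for all $t>0$ and $x\in I_t$. On this open set it solves $U_t=\frac12U_{xx}-\gamma U_x$ in the sense of distributions, by Itô's formula, and so it is smooth.

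If $Y$ is a Brownian bridge from $0$ to $0$ of length $t$, then
$$
p(t,x)=\varphi_t(x-x_0-\gamma t)\,\mathsf P\big(x_0+\tfrac vt(x-x_0)+Y_v\in I_v\text{ for all }v\le t\big).
$$
The probability is positive, and the condition inside it defines a convex set of pairs $(x,Y)$. Since Gaussian measures are log-concave [5], the probability is log-concave in $x$. This proves (3.7).

3. *A monotonicity property.* We claim that
$$
x\mapsto(U_t/U)^+\ \text{ is nonincreasing on }I_t. \tag{3.8}
$$
Observe the unabsorbed process only at multiples of a dyadic number $h$. Let $U_k(x)$ be the probability that, by time $kh$, either its first observed exit from the intervals was downwards, or no exit has been observed and its position is at most $x$. Then
$$
U_0=1_{[x_0,\infty)},\qquad U_k=(PU_{k-1})\circ\theta_k,
$$
where $Pf(x)=\mathsf Ef(x-\gamma h-B_h)$ and $\theta_k$ is the projection onto the closure of $I_{kh}$.

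Let $\mathcal C$ be the class of bounded Borel functions $f$ for which there are no $x<x'$ with $f(x)<0<f(x')$. The Gaussian kernel is totally positive, so $P$ preserves $\mathcal C$ [11]. Fix $j\ge1$ and $\kappa\ge1$, and set $H_k=U_{k+j}-\kappa U_k$. Clearly $H_0\in\mathcal C$. On the closure of $I_{(k+j)h}$ we have $H_k=PH_{k-1}$. On each of the two adjacent closed half-lines $U_{k+j}$ is constant, so $H_k$ is nonincreasing there. By induction $H_k\in\mathcal C$ for all $k$.

The intervals shrink, and the unabsorbed process takes values on both sides of $X_\sigma$ immediately after $\sigma$. Therefore $U_{t/h}(x)\to U(t,x)$ as $h\downarrow0$, for dyadic $t$ and $x\in I_t$. Since $\kappa\ge1$ was arbitrary, $1\vee(U(t+\varepsilon,x)/U(t,x))$ is nonincreasing in $x\in I_{t+\varepsilon}$ for dyadic $t$ and $\varepsilon$. Letting $\varepsilon\downarrow0$ and using continuity in $t$ gives (3.8).

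4. *The sign of $L\Phi$.* Put $\psi=p_x/p$, and write $A$ and $A'$ for their values at $U$. Then $2L\Phi=g'(U)\,p\,w$, where
$$
w=Ap+\psi+2\gamma,\qquad w_x=A'p^2+Ap\psi+\psi_x .
$$
It suffices to show that $w_x<0$ wherever $w=0$. We have $\psi_x<0$ by (3.7). Adding the two conditions in (3.1) gives $A'\le0$. So the claim holds if $A\psi\le0$.

Suppose that $A>0$ and $\psi>0$, and put $\rho=p/U$. The first condition in (3.1) gives $A'\le-A/U$, so
$$
w_x\le Ap(\psi-\rho)+\psi_x .
$$
This is negative if $\psi\le\rho$. Let $\psi>\rho$. From $w=0$ we get $2U_t=p(\psi-2\gamma)=p(2\psi+Ap)>0$. Taking the logarithmic derivative in (3.8) gives
$$
\psi+\frac{\psi_x}{2\psi+Ap}-\rho\le0 .
$$
Combining the last two displays yields $w_x\le-2\psi(\psi-\rho)<0$.

The case $A<0$, $\psi<0$ follows by reflecting space. This replaces $U$ by $1-U$, $\gamma$ by $-\gamma$ and $A(u)$ by $-A(1-u)$, and it exchanges the two conditions in (3.1). Part 3 applies unchanged to the reflected intervals.

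5. *Proof of (iii).* Let $u=U(t',x')$. By (i) and (3.7), for each $v\in[t,t']$ the number $u$ lies strictly between the values of $U(v,\cdot)$ at the ends of the component of $O_v$ containing $x'$. So this component has a unique point $x(v)$ with $U(v,x(v))=u$. By the implicit function theorem $x(v)$ is smooth, with derivative $\gamma-p_x/(2p)$. The forward equation now gives
$$
\frac d{dv}\log p(v,x(v))=\tfrac12(\log p)_{xx}\le-\frac1{2v}.
$$
Integration over $[t,t']$ completes the proof. $\square$

We compare $V$ and $\Phi$ by means of the operator
$$
Df=f'+2\gamma f=e^{-2\gamma x}(e^{2\gamma x}f)',\qquad (Df)'=2Lf,
$$
where $f'$ is the left derivative. Let $0<t<T$. By (3.4) and (3.5), $DV(t,\cdot)$ is left-continuous and has no upward jumps. It is nondecreasing on each component of $O_t$ and nonincreasing on each interval disjoint from $O_t$.

Now let $0<t\le t'<T$. The functions $V(t',\cdot)$ and $\Phi(t,\cdot)$ both equal $G$ at the ends of any component $I$ of $O_t$. Hence
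$$
\int_Ie^{2\gamma x}DV(t',x)\,dx=\int_Ie^{2\gamma x}D\Phi(t,x)\,dx. \tag{3.9}
$$
Since $V(t',\cdot)\le V(t,\cdot)$ with equality off $O_t$, we also have
$$
DV(t',z)\ge DV(t,z)\qquad(z>0,\ z\notin O_t). \tag{3.10}
$$
Finally, if $x$ and $x'$ are as in Proposition 5(iii) and $\theta=\sqrt{t/t'}$, then
$$
D\Phi(t',x')\le\theta D\Phi(t,x)+(1-\theta)2\gamma\Phi(t,x)\le D\Phi(t,x). \tag{3.11}
$$

Identity (3.9) bounds $DV$ only on average. The next proposition bounds it at a right endpoint, where it is largest.

**Proposition 6 (Slope bound).** *Let $0<t_1<T$, and let $0\le y<z$ be points outside $O_{t_1}$ such that $O_{t_1}\cap(y,z)\ne\varnothing$. Then*
$$
DV(t_1,z)\le M:=\sup\{D\Phi(t_1,x)\mid x\in O_{t_1}\cap(y,z)\}.
$$

**Proof.** Suppose that $\lambda:=DV(t_1,z)>M$. By (3.10) and (3.11), for $t\in[t_1,T)$ we have $DV(t,z)\ge\lambda$, and $D\Phi(t,\cdot)\le M$ on $O_t\cap(y,z)$. Hence (3.9) gives
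$$
\int_Ie^{2\gamma x}\big(DV(t',x)-M\big)\,dx\le0 \tag{3.12}
$$
for $t_1\le t\le t'<T$ and every component $I\subseteq(y,z)$ of $O_t$.

1. *The rightmost component.* Fix $t\in[t_1,T)$ and let $\xi=\sup\{x\in(y,z)\mid DV(t,x)\le M\}$. This set is nonempty by (3.12) applied to a component of $O_{t_1}$, and $\xi<z$ by left-continuity. If $O_t$ did not meet $(\xi,z)$, then (3.5) would give $DV(t,\xi)\ge\lambda$. By left-continuity this contradicts the definition of $\xi$.

By (3.12) no component of $O_t$ lies inside $(\xi,z)$. So $\xi$ belongs to a component $(c_t,b_t)$ of $O_t$, which is the rightmost one in $(y,z)$. It follows that
$$
DV(t,\cdot)\ge\lambda\quad\text{on }[b_t,z]. \tag{3.13}
$$
For $t'>t$, (3.12) and (3.13) show that $(c_t,b_t)$ is not contained in $[b_{t'},z]$. Thus the intervals $(c_t,b_t)$ are nested. Put $a=\lim_{t\uparrow T}b_t$. Then $c_t\le a\le b_t$, and $DG\ge\lambda$ on $(a,z]$.

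2. *A square-root bound.* The function $e^{2\gamma x}(\Phi(t,x)-G(x))$ vanishes at $b_t$. Its derivative on $(a,b_t)$ is at most $-(\lambda-M)e^{2\gamma x}$. By (3.6) its value at $a$ is $O(\sqrt{T-t})$. So there is a constant $K$ with
$$
b_t-a\le K\sqrt{T-t}\qquad(t_1\le t<T). \tag{3.14}
$$

3. *Little mass stops near $a$.* An unstopped path that is in $(c_t,b_t)$ at time $t$ was below $b_v$ at all times $v\in[t_1,t]$. Reversing time, we obtain for $x\in(c_t,b_t)$ that
$$
p(t,x)\le(2\pi t_1)^{-1/2}\,\mathsf P\big(x-\gamma v+B_v<b_{t-v}\text{ for all }v\le t-t_1\big).
$$
Let $(t,x)\to(T,a)$. By (3.14), the upper limit of the probability is at most
$$
\mathsf P(B_v-\gamma v\le K\sqrt v\text{ for all }v<T-t_1).
$$
This is zero by the law of the iterated logarithm, so $p(t,x)\to0$.

Now take $t=T-\delta^2$ and $a_\delta=c_t\vee(a-\delta)$. Then
$$
F(b_t)-F(a_\delta)\le\int_{c_t}^{b_t}p(t,x)\,\mathsf P\Big(x+\max_{v\le\delta^2}(\gamma v+B_v)\ge a-\delta\Big)dx .
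$$
Substitute $x=a+\delta\eta$, where $\eta\le K$ by (3.14). Dominated convergence gives
$$
\varepsilon_\delta:=G(b_t)-G(a_\delta)=o(\delta)\qquad(\delta\downarrow0). \tag{3.15}
$$

4. *The contradiction.* For $t'\in[t,T)$ and $x\in[a_\delta,b_t]$ we have
$$
G(a_\delta)\le G(x)\le V(t',x)\le G(b_t).
$$
Set $J_{t'}=(c_{t'}\vee(a-\delta),b_{t'})\subseteq(a_\delta,b_t)$. By (3.4) and Fubini's theorem,
$$
\int_t^T\!\!\int_{J_{t'}}LV(t',x)\,dx\,dt'\le\int_{a_\delta}^{b_t}\big(V(t,x)-G(x)\big)dx\le(K+1)\delta\varepsilon_\delta=o(\delta^2).
$$
Let $\lambda'=(\lambda+M)/2$. For small $\delta$ there is therefore $t'\in(t,T)$ with $2\int_{J_{t'}}LV(t',x)\,dx<\lambda-\lambda'$. By (3.13) we get $DV(t',\cdot)>\lambda'$ on $J_{t'}$. By (3.12), $J_{t'}$ is not a whole component, and so it contains $(a-\delta,a)$. Hence
$$
\varepsilon_\delta\ge V(t',a)-V(t',a-\delta)\ge\delta\big(\lambda'-2\gamma G(a)-2|\gamma|\varepsilon_\delta\big).
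$$
On $(c_t,b_t)$ we have $M\ge D\Phi\ge2\gamma\Phi$. Letting $x\uparrow b_t$ and then $t\uparrow T$ shows that $\lambda'>M\ge2\gamma G(a)$. The last display thus contradicts (3.15). $\square$

**Proof of Theorem 3.** 1. *Time has value.* Suppose that $V(t,\cdot)=G$ for some $t<T$. By dynamic programming, $V(v,\cdot)=G$ for all $v$. Then (3.4) gives $LG=0$ on $(0,\beta)$, so $G=S/S(\beta)$ there. Since $G(x_0)=V(0,x_0)=\bar g$, this means that $\mu=\mu_\infty$, which is excluded. Hence
$$
V(t,\cdot)\not\equiv G\quad\text{and}\quad O_t\ne\varnothing\qquad(t<T). \tag{3.16}
$$

2. *Each $O_t$ is an interval.* If not, there are points $y_1<y_2$ in $(0,\beta)$ such that
$$
t_0:=\min_{[y_1,y_2]}r<r(y_1)\wedge r(y_2).
$$
Then $0<t_0<T$. Let $(c_i,b_i)$ be the component of $O_{t_0}$ containing $y_i$, so that $b_1\le c_2$. We have $r\ge t_0$ on $(c_1,b_2)$, so Proposition 5(ii) applies to this interval.

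We first show that
$$
D\Phi(t_0,z)\le DV(t_0,z+)\le DV(t_0,z)\qquad\text{for }z\in\{b_1,c_2\}. \tag{3.17}
$$
Since $S(X_{t\wedge\tau})$ is a bounded martingale,
$$
\int_0^x\big(F-U(t_0,\cdot)\big)\,dS=\mathsf E\big(S(x)-S(X_\tau)\big)^+-\mathsf E\big(S(x)-S(X_{t_0\wedge\tau})\big)^+\ge0 .
$$
Equality holds at $x=z$, because $z$ is not crossed after time $t_0$. So there are $x_k\downarrow z$ with $F(x_k)\ge U(t_0,x_k)$, and hence $V(t_0,x_k)\ge G(x_k)\ge\Phi(t_0,x_k)$. The three functions agree at $z$. This gives the first inequality in (3.17), and the second follows from (3.5).

Suppose that $L\Phi(t_0,c_2)\le0$. By Proposition 5(ii), $D\Phi(t_0,\cdot)$ is strictly decreasing on $(c_2,b_2)$, whereas $DV(t_0,\cdot)$ is nondecreasing there. By (3.17) we get $D\Phi<DV$ on this component, contrary to (3.9).

Suppose instead that $L\Phi(t_0,c_2)>0$. Then $D\Phi(t_0,\cdot)$ is strictly increasing on $(c_1,b_1]$. Put $\lambda=D\Phi(t_0,b_1)$. The monotone function $2\gamma\Phi(t_0,\cdot)$ is strictly below $\lambda$ at both $c_1$ and $b_1$, so its supremum $m$ over $(c_1,b_1)$ satisfies $m<\lambda$. Choose $t_1\in(t_0,r(y_1))$ and set $\theta=\sqrt{t_0/t_1}<1$. Applying (3.17), (3.10), Proposition 6 and (3.11) in turn gives
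$$
\lambda\le DV(t_1,b_1)\le\sup_{O_{t_1}\cap(c_1,b_1)}D\Phi(t_1,\cdot)\le\theta\lambda+(1-\theta)m<\lambda .
$$

Both cases are impossible. Hence $O_t=(c(t),b(t))$ for $t<T$, where $c$ is nondecreasing, $b$ is nonincreasing, and both are right-continuous. We have $c(0)=0$ and $b(0)=\beta$. Define $c(T)$ and $b(T)$ as left limits. Then $\tau=\tau_{b,c}$.

3. *Continuing is strictly better on $O$.* The function $-V_t\ge0$ solves the backward equation on $O$. Suppose that it vanishes at $(t,x)\in O$. Since $O_t$ is an interval, every later point of $O$ can be reached from $(t,x)$ within $O$. By the strong maximum principle, $V_t$ vanishes at all these points. Then $V(t,\cdot)=G$, contrary to (3.16). Hence
$$
V(t,x)>G(x)\quad\text{if and only if}\quad t<r(x). \tag{3.18}
$$

4. *Strict monotonicity and continuity.* If $b$ or $c$ were constant on a time interval, the process would be stopped at that value with positive probability. This is impossible because $\mu$ is atomless.

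If $b$ or $c$ jumped at some $t\in(0,T)$, then $r=t$ on an open interval $I$, and $\Phi(t,\cdot)=G=V(t,\cdot)$ on $I$. This function is $S$-convex on $I$, being the limit of $V(v,\cdot)$ as $v\uparrow t$. It is $S$-concave on $I$ by (3.5). So $L\Phi(t,\cdot)=0$ on $I$, contrary to Proposition 5(ii).

5. *Concavity.* By (3.4) and (3.5), $G$ is $S$-concave on $[0,c(T)]$ and on $[b(T),\infty)$. Suppose that $LG=0$ on an open interval $I\subseteq(b(T),\beta)$. Choose $t$ with $b(t)\in I$ and start the process at $(t,b(t))$. Until $X$ leaves $I$, the function $V-G$ along its path is a nonnegative supermartingale starting from zero, so it stays at zero. But the process enters $O$ before leaving $I$ with positive probability, contrary to (3.18). The same argument applies in $(0,c(T))$. This proves the strict concavity in (II).

6. *The boundaries do not meet.* Suppose that $c(T)=b(T)=a$. Then $0<a<\beta$ by Part 4, so $g'(F(a))>0$. By (3.16), $G$ is not $S$-concave on $[0,\infty)$. Part 5 therefore gives
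$$
0\le G'(a-)<G'(a+). \tag{3.19}
$$
By Proposition 5(iii), $\bar p(t)=\sup_{O_t}p(t,\cdot)$ decreases to a limit $p_0$ as $t\uparrow T$. For $z>a$ and $t$ near $T$, Proposition 6 gives $DG(z)\le\sup_{O_t}D\Phi(t,\cdot)$. Letting $t\uparrow T$ and then $z\downarrow a$, we find that
$$
G'(a+)\le g'(F(a))\,p_0. \tag{3.20}
$$

Set $t=T-\delta^2$, and let $q$ equal $p(t,\cdot)$ on $O_t$ and zero elsewhere. For $t<t'<T$ and $x'\in O_{t'}$ we have
$$
p(t',x')\le\int q(x)\varphi_{t'-t}\big(x'-x-\gamma(t'-t)\big)\,dx.
$$
Taking the supremum over $x'$ and letting $t'\uparrow T$ gives
$$
p_0\le\int q(a+\delta\eta)\,\varphi_1(\eta+\gamma\delta)\,d\eta .
$$
Since $q\le\bar p(t)\to p_0$, the functions $\eta\mapsto q(a+\delta\eta)$ converge to $p_0$ in $L^1_{\rm loc}$ as $\delta\downarrow0$. By (3.6), for each $K>0$,
$$
F(a)-F(a-K\delta)\ge\big(p_0K-2C-o(1)\big)\delta .
$$
Dividing by $K\delta$ and letting $\delta\downarrow0$ and then $K\to\infty$, we obtain $G'(a-)\ge g'(F(a))p_0$. This contradicts (3.19) and (3.20).

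Thus $c(T)<b(T)$. On $(c(T),b(T))$ we have $r=T$ and $G=\Phi(T,\cdot)$. This interval has positive $\mu$-measure, so $\mathsf P(\tau=T)>0$. On it $G$ is $S$-convex, being the limit of $V(t,\cdot)$ as $t\uparrow T$. The convexity is strict by Proposition 5(ii). This completes (I) and (II).

7. *Best replies.* Let $\sigma$ be a best reply. Then $V(\sigma,X_\sigma)=G(X_\sigma)$, and $V(t,X_t)$ is a martingale up to $\sigma$. By (3.18) we have $\sigma\ge\tau$.

Take a rational $t<T$ and an open interval $J$ with rational endpoints contained in $(0,c(t))$ or $(b(t),\beta)$. On the event $E=\{\sigma>t,\ X_t\in J\}$, let $\sigma'>t$ be the minimum of $\sigma$ and the first exit time from $J$ after $t$. Both $S(X)$ and $G(X)$ are bounded martingales between $t$ and $\sigma'$. Strict concavity forces $X_{\sigma'}=X_t$, and then $S(X)$ is constant on $[t,\sigma']$. Hence $\mathsf P(E)=0$.

On $\{\sigma>\tau\}$ we have $0<\tau<T$, and $X$ takes values on both sides of $X_\tau$ immediately after $\tau$. So one of these countably many null events occurs. This proves (III). $\square$

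## 4. Uniqueness

In this section we show that the equilibrium is unique when $g$ is convex. This holds whenever the gaps $\pi_k-\pi_{k+1}$ are nonincreasing in $k$, and in particular in the winner-take-all contest.

**Theorem 7 (Uniqueness).** *Let $g$ be convex. For all $\gamma\in\mathbb R$ and $T>0$ there is exactly one symmetric equilibrium $\mu$, and $\mu=\mu_\infty$ if and only if $T\ge T_*$. If $n=2$, both players use the law $\mu$ in every Nash equilibrium.*

**Proof.** Let $\mu_1$ and $\mu_2$ be symmetric equilibria, with continuous distribution functions $F_1$ and $F_2$. The polynomial $g$ is either strictly convex or equal to the identity.

1. *Strictly convex $g$.* We have $\int g(F_1)\,dF_1=\bar g$. Integration by parts and (2.3) give
$$
\int\big[g(F_2)-g(F_1)-g'(F_1)(F_2-F_1)\big]dF_1=\int g(F_2)\,dF_1+\int g(F_1)\,dF_2-2\bar g\le0. \tag{4.1}
$$
The integrand is nonnegative and vanishes only where $F_1=F_2$. So $F_1=F_2$ on the support of $\mu_1$. This support is a compact interval on which $F_1$ runs from $0$ to $1$, and hence $\mu_1=\mu_2$.

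2. *The case $g(u)=u$.* Now $\int F_1\,dF_2+\int F_2\,dF_1=1=2\bar g$. By (2.3) both integrals equal $\bar g$, so each law is a best reply to the other. If they differ, one of them is not $\mu_\infty$. Condition (3.1) holds, so Theorem 3(III) shows that this law is the only best reply to itself. This is a contradiction.

The claim about $\mu_\infty$ now follows from Remark 2.

3. *Two players.* Let $(\nu_1,\nu_2)$ be the laws in a Nash equilibrium. The payoffs add up to $1$, and each player can obtain $\frac12$ by copying the other's law. So both payoffs equal $\frac12$, and no law earns more than $\frac12$ against either $\nu_i$. Each $\nu_i$ is therefore a symmetric equilibrium. $\square$

**Remark 8.** In the winner-take-all contest with $T<T_*$, Theorems 3 and 7 show that $\tau_{b,c}$ is the only stopping time used in any symmetric equilibrium. For $n=2$ it is the only one used in any Nash equilibrium. We do not exclude asymmetric equilibria when $n\ge3$, and we do not prove uniqueness when $g$ is not convex.

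## 5. Duration

In this section we compare the contests with and without a deadline. Seel and Strack [19] found that players keep gambling even when the drift is negative, at an expected loss. A binding deadline reduces this loss. We use a single-crossing argument, as is done for comparisons of prizes in [13].

**Corollary 9 (Duration).** *Assume (3.1) and $T<T_*<\infty$, and let $\mu$ be a symmetric equilibrium. Then $F-F_\infty$ changes sign exactly once, from negative to positive. Consequently*
$$
\int f\,d\mu<\int f\,d\mu_\infty \tag{5.1}
$$
*for every continuous strictly $S$-convex $f$ on $[0,\infty)$. If $\tau_\infty$ is any bounded stopping time embedding $\mu_\infty$, then $\mathsf E\tau_{b,c}<\mathsf E\tau_\infty$.*

**Proof.** Put $\ell=\bar gS/S(x_0)$. The function $V(0,\cdot)$ is $S$-convex on $[0,\beta]$ and agrees with $\ell$ at $0$ and $x_0$. Hence $G\le V(0,\cdot)\le\ell$ on $[0,x_0]$, and $G(\beta)=V(0,\beta)\ge\ell(\beta)$.

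Apply Theorem 3(II) to $G-\ell$. On $[0,c(T)]$ it is strictly $S$-concave, starts at zero and is nonpositive near zero, so it is negative on $(0,c(T)]$. On $[c(T),b(T)]$ it is $S$-convex, so once positive it stays positive. On $[b(T),\beta]$ it is $S$-concave with a nonnegative final value, so once nonnegative it stays nonnegative. Beyond $\beta$ we have $F=1$.

Thus $F-F_\infty$ is nonpositive to the left of some point $z\in(0,\beta]$ and nonnegative to its right. It is not identically zero, and $\int(F-F_\infty)\,dS=0$ because $S$ has mean $S(x_0)$ under both laws. This proves the first claim. Integration by parts now gives
$$
\int f\,d\mu_\infty-\int f\,d\mu=\int\Big(\frac{df}{dS}(x)-\frac{df}{dS}(z)\Big)\big(F(x)-F_\infty(x)\big)\,dS(x)>0 .
$$
Finally, choose $f$ with $Lf=1$. By Dynkin's formula the two sides of (5.1) equal $f(x_0)+\mathsf E\tau_{b,c}$ and $f(x_0)+\mathsf E\tau_\infty$. $\square$

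When $\gamma<0$, a player's expected loss is $|\gamma|$ times the expected duration of play. It is therefore strictly smaller under every binding deadline than without one.

## References

[1] Ankirchner, S., Hobson, D. and Strack, P. (2015). Finite, integrable and bounded time embeddings for diffusions. *Bernoulli* **21** 1067–1088.

[2] Ankirchner, S., Kazi-Tani, N., Wendt, J. and Zhou, C. (2024). Large ranking games with diffusion control. *Math. Oper. Res.* **49** 675–696.

[3] Ankirchner, S. and Strack, P. (2011). Skorokhod embeddings in bounded time. *Stoch. Dyn.* **11** 215–226.

[4] Baxter, J. R. and Chacon, R. V. (1977). Compactness of stopping times. *Z. Wahrsch. Verw. Gebiete* **40** 169–181.

[5] Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.

[6] Delarue, F., Nadtochiy, S. and Shkolnikov, M. (2022). Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. *Probab. Math. Phys.* **3** 171–213.

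[7] Feng, H. and Hobson, D. (2015). Gambling in contests modelled with diffusions. *Decis. Econ. Finance* **38** 21–37.

[8] Feng, H. and Hobson, D. (2016). Gambling in contests with random initial law. *Ann. Appl. Probab.* **26** 186–215.

[9] Gassiat, P., Oberhauser, H. and Zou, C. Z. (2021). A free boundary characterisation of the Root barrier for Markov processes. *Probab. Theory Related Fields* **180** 33–69.

[10] Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proc. Amer. Math. Soc.* **3** 170–174.

[11] Karlin, S. (1968). *Total Positivity*, Vol. I. Stanford Univ. Press.

[12] Lasry, J.-M. and Lions, P.-L. (2007). Mean field games. *Jpn. J. Math.* **2** 229–260.

[13] Nutz, M. and Zhang, Y. (2022). Reward design in risk-taking contests. *SIAM J. Financial Math.* **13** 129–146.

[14] Peskir, G. and Shiryaev, A. (2006). *Optimal Stopping and Free-Boundary Problems*. Birkhäuser, Basel.

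[15] Root, D. H. (1969). The existence of certain stopping times on Brownian motion. *Ann. Math. Statist.* **40** 715–718.

[16] Rost, H. (1976). Skorokhod stopping times of minimal variance. In *Séminaire de Probabilités X. Lecture Notes in Math.* **511** 194–208. Springer, Berlin.

[17] Sannikov, Y. and Zhong, W. (2024). Exploration and stopping. Working paper.

[18] Seel, C. (2015). Gambling in contests with heterogeneous loss constraints. *Econom. Lett.* **136** 154–157.

[19] Seel, C. and Strack, P. (2013). Gambling in contests. *J. Econom. Theory* **148** 2033–2048.

[20] Seel, C. and Strack, P. (2016). Continuous time contests with private information. *Math. Oper. Res.* **41** 1093–1107.

[21] Whitmeyer, M. (2026). Distributional competition. Preprint, arXiv:2601.22112.
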